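# Hall bases of free Lie conformal superalgebras with arbitrary locality

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every locality function we construct an explicit monomial basis of the free Lie conformal superalgebra $C$ as a $\Bbbk[D]$-module. It gives bases of the coefficient algebra $L$ and of its positive part $L_+$. We also extend Roitman's word bases of $U(L)$ and $U(L_+)$ from constant to arbitrary locality. As a consequence, every coefficient of every refined Donaldson–Thomas invariant of a symmetric quiver counts an explicit set of labelled trees.

## 1. Introduction

### 1.1. Setting

The field $\Bbbk$ has characteristic $0$. A Lie conformal superalgebra has a derivation $D$ and products $a_{(n)}b$ for $n\ge0$.

A **datum** $(B,N)$ is a set $B$ with a symmetric function $N:B\times B\to\mathbb Z$ such that
$$N(a,b)\ge 0\quad(a\ne b),\qquad N(a,a)\ge -1 .$$
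The parity $p(a)\in\{0,1\}$ of a letter $a\in B$ is $N(a,a)$ modulo $2$. Put $N^+=\max(N,0)$. The **free Lie conformal superalgebra** $C=C(B,N)$ is generated by $B$ subject to
$$a_{(n)}b=0\qquad(a,b\in B,\ n\ge N^+(a,b)).\tag{1}$$

This covers arbitrary parities and arbitrary locality functions $N_0:B\times B\to\mathbb Z_{\ge0}$, and in particular all ordinary free Lie conformal algebras. Indeed, by skew-symmetry the free algebra does not change if we replace $N_0(a,b)$ by $\min(N_0(a,b),N_0(b,a))$ and lower $N_0(a,a)$ by one whenever $N_0(a,a)\not\equiv p(a)\pmod 2$.

Let $L=\operatorname{Coeff}C=L_-\oplus L_+$ be the coefficient Lie superalgebra, and let $V=U(L)/U(L)L_+$ be the free vertex superalgebra. We fix a linear order on $B$.

### 1.2. Previous results

- For **constant** locality, Roitman [R1] found word bases of $U(L)$, $U(L_+)$ and $V$. He also found Lyndon–Shirshov bases of $L$ and $L_+$, and a procedure for extracting a $\Bbbk$-basis of $C$.
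- For arbitrary $N$, Roitman [R2] found a basis of $V$ and embedded $V$ in a lattice vertex superalgebra.
- Dotsenko and Mozgovoy [DM] proved that $C$ is a free $\Bbbk[D]$-module, and that $C/DC$ computes the refined Donaldson–Thomas (DT) invariants of a symmetric quiver. This reproves Efimov's positivity theorem [E], but does not exhibit a basis.
- Dotsenko, Feigin and Reineke [DFR] studied $L_+$ through Koszul duality. They obtained quadratic Gröbner bases for a restricted class of $N$, essentially the constant ones. Koszulness for all $N$ was proved in [DFKR], where it is noted that quadratic Gröbner bases do not apply in general.
- For one-vertex quivers, Reineke [Re] expressed the refined DT invariants as a generating polynomial of cyclic classes divided by $1+q+\dots+q^{n-1}$. Quiver diagonalization [J] reduces a symmetric quiver to one-vertex quivers. Reineke, Rhoades and Tewari [RRT] gave a counting formula at $q=1$ for quivers with a loop at each vertex.

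To my knowledge, no explicit bases of $C$, $L$, $L_+$, $U(L)$ or $U(L_+)$ were known for general $N$. No explicit $\Bbbk[D]$-basis of $C$ seems to have been known even for one generator of arbitrary locality. We construct all of these.

### 1.3. The Hall basis

A **tree** is a letter of $B$, or a symbol $\langle u,v\rangle_\nu$, or a symbol $u^j_\nu$. Here $u,v$ are trees, and $\nu\ge1$, $j\ge2$ are integers. Trees stand for conformal monomials:
$$\langle u,v\rangle_\nu=u_{(\nu-1)}v,\qquad
u^j_\nu=u_{((j-1)\nu-1)}\bigl(\cdots u_{(2\nu-1)}(u_{(\nu-1)}u)\cdots\bigr).$$
For a monomial $h$, the *content* $d(h)\in\mathbb Z_{\ge0}^B$ records the multiplicities of its letters. The *length* $|h|$ is the number of its letters, and $p(h)$ is its parity. Let $\sigma(h)$ be the sum of $n+1$ over all products ${}_{(n)}$ occurring in $h$.

We order trees recursively. The letters come first, in their given order. The other trees are compared lexicographically by their keys
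$$\langle u,v\rangle_\nu\mapsto(v,u,-\nu,1),\qquad u^j_\nu\mapsto(u,u,-\nu,j).$$
By induction on length, this is a linear order, and a tree that is not a letter exceeds the first entry of its key.

**Definition.** The set $H$ of **Hall trees** and a symmetric function $M:H\times H\to\mathbb Z$ are defined together, by induction on length.

1. Letters are Hall trees, and $M=N$ on $B\times B$.
2. $\langle u,v\rangle_\nu\in H$ if and only if $u,v\in H$, $u<v$ and $\nu\le M(u,v)$.
3. $u^j_\nu\in H$ if and only if $u\in H$, $\nu\le M(u,u)$ and $\nu\equiv p(u)\pmod2$.
4. For Hall trees $x\le y$ with $y=\langle u,v\rangle_\nu$,
$$M(x,y)=\begin{cases}
0,&x<u,\\
\nu-p(u),&x=u,\\
M(x,v),&u<x<v,\\
\nu+M(v,v),&x=v,\\
M(x,u)+M(x,v),&v<x<y,\\
2\nu-p(u)+M(v,v),&x=y.
\end{cases}\tag{2}$$
5. For Hall trees $x\le y$ with $y=u^j_\nu$,
$$M(x,y)=\begin{cases}
0,&x<u,\\
j\nu-2,&x=u,\\
jM(x,u),&u<x<u^2_\nu,\\
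i(j\nu-2),&x=u^i_\nu,\ \ 2\le i\le j.
\end{cases}\tag{3}$$

Each recursive call in (2) and (3) lowers $|x|+|y|$. By induction, $(H,M)$ is a datum and $M(x,x)\equiv p(x)\pmod 2$. If $B$ is finite, there are finitely many Hall trees of each length. Membership of a tree in $H$ is decided from its own subtrees, without any linear algebra.

**Theorem A.** *For every datum $(B,N)$, the Hall trees form a basis of $C(B,N)$ as a free $\Bbbk[D]$-module. Consequently:*

- *the elements $h(n)$, with $h\in H$ and $n\in\mathbb Z$, form a basis of $L$;*
- *those with $n\ge0$ form a basis of $L_+$;*
- *$V$ is freely generated by $H$: the ordered PBW monomials in the $h(n)$, $n<0$, applied to the vacuum $\mathbf 1$, form a basis of $V$.*

**Example.** Take one even letter $a$ with $N(a,a)=2$, and put $c_j=a^j_2$.

| Length | Hall trees | Number |
|---|---|---|
| 1 | $a$ | 1 |
| 2 | $c_2$ | 1 |
| 3 | $c_3$; $\langle a,c_2\rangle_\nu$ $(\nu\le2)$ | 3 |
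| 4 | $c_4$; $\langle a,c_3\rangle_\nu$ $(\nu\le4)$; $(c_2)^2_\nu$ $(\nu=2,4)$; $\langle a,\langle a,c_2\rangle_\nu\rangle_\mu$ $(\mu\le\nu\le2)$ | 10 |

There are $40$ Hall trees of length $5$. These numbers agree with the numerical DT invariants of the three-loop quiver.

### 1.4. Word bases

Call a word $a_1(m_1)\cdots a_k(m_k)$, with $a_i\in B$ and $m_i\in\mathbb Z$, **normal** if for all $i<j$
$$m_i-m_j\ \le\ \sum_{l=i+1}^{j}N(a_i,a_l)-\begin{cases}1,&a_i>a_j,\\0,&a_i\le a_j.\end{cases}\tag{4}$$

**Theorem B.** *For every datum $(B,N)$:*

*(a) The normal words form a basis of $U(L)$.*

*(b) The normal words with all $m_i\ge0$ form a basis of $U(L_+)$.*

*(c) The empty word and the normal words with $m_k<0$, applied to $\mathbf 1$, form a basis of $V$.*

For even generators and constant locality, (4) follows from its cases $j=i+1$, and Theorem B becomes exactly the main theorem of [R1]. The new parts are (a) and (b). Part (c) is a variant of the basis of [R2], and is used to prove them.

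Section 6 derives the counting formulas for DT invariants and for Kac polynomials.

### 1.5. Method and credit

The proof of Theorem A is an elimination process in the spirit of Lazard's. Each step lowers one locality order and adds new generators. There are two kinds of step.

The *binary move* lowers $N(u,v)$ for $u\ne v$. On generating series it is the unlinking of Ekholm, Kucharski and Longhi [EKL], which is iterated in [J]. Our filtration for it is a Lie conformal counterpart of a filtration in [DFKR]. Binary moves never lower the orders $N(u,u)$.

The new ingredient is the *power move*, which lowers $N(u,u)$ by $2$. It allows the elimination to continue until the algebra is abelian. It is suggested by the quasi-particles of Feigin–Stoyanovsky [FS] and Georgiev [G], and on generating series it is an identity of P. Hall [H].

## 2. Results used

We use the following facts. For (F1) see [R1] and, for superalgebras, [K] and [R2].

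**(F1)** The Lie superalgebra $L$ is presented by the generators $a(m)$, with $a\in B$ and $m\in\mathbb Z$, and the relations
$$(z-w)^{N^+(a,b)}[a(z),b(w)]=0,\qquad a(z)=\sum_m a(m)z^{-m-1}.$$
The subalgebra $L_+$ is generated by the $a(m)$ with $m\ge0$. The map $c\mapsto c(-1)$ is a linear isomorphism $C\to L_-$. The space $V\cong U(L_-)$ is the universal enveloping vertex superalgebra of $C$, and it contains $C$.

If $N(a,a)=-1$, skew-symmetry gives $a_{(-1)}a=0$ in $V$. Hence $V$ is the free vertex superalgebra of [R2] with locality bound $N$.

Grade $C$ and $V$ by content and by *weight*. Letters have weight $0$, the $n$-th product has weight $-n-1$, and $D$ has weight $1$. Thus a monomial $h$ has weight $-\sigma(h)$. Extend $N$ bilinearly to contents. For $d=a_1+\dots+a_k$ put
$$Q(d)=\sum_{i<j}N(a_i,a_j),\qquad\text{so that}\qquad Q(d+e)=Q(d)+Q(e)+N(d,e).$$
Write $(q)_n=\prod_{i=1}^n(1-q^i)$ and $(q)_d=\prod_a(q)_{d_a}$.

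**(F2)** [R2, §5] The Hilbert series of $V$ is
$$Z(B,N)=\sum_d\frac{q^{-Q(d)}z^d}{(q)_d}.$$

**(F3)** [R2, §6] The assignment $a\mapsto e^a$ embeds $V$ in the vertex superalgebra of the lattice $\mathbb Z[B]$ with form $-N$. We need this only for one letter.

Call a monomial $h$ **extremal** if $\sigma(h)=Q(d(h))$.

**Lemma 1.** *If $x,y$ are extremal monomials, then $x_{(n)}y=0$ in $C(B,N)$ for all $n\ge\max(0,N(d(x),d(y)))$.*

*Proof.* The weight of $x_{(n)}y$ is less than $-Q(d(x)+d(y))$. By (F2), the corresponding component of $V\supset C$ is zero. ∎

## 3. The two moves

Let $(X,N)$ be a datum, and let $u,v\in X$ satisfy $\nu:=N(u,v)\ge1$. We define a new datum $(X',N')$ with $X'\supset X$. Each $x\in X'$ stands for an extremal monomial in $X$, whose content we denote by $\delta x$. Old letters stand for themselves.

**Binary move ($u\ne v$).** Add one letter $y$, standing for $u_{(\nu-1)}v$. Put $N'(x,x')=N(\delta x,\delta x')$, except that
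$$N'(u,v)=N'(v,u)=\nu-1.$$

**Power move ($u=v$).** Put $c_1=u$, and add letters $c_2,c_3,\dots$, where $c_{j+1}$ stands for $u_{(j\nu-1)}c_j$. Put $N'(x,x')=N(\delta x,\delta x')$, except that
$$N'(c_i,c_j)=ij\nu-2\min(i,j)\qquad(i,j\ge1).$$

In both cases $(X',N')$ is a datum, and each new letter has the parity of its monomial. For the power move, note that $N'(c_i,c_j)=i(j\nu-2)$ when $i\le j$. This is nonnegative if $j\ge2$, and at least $-1$ if $i=j=1$.

### 3.1. The moves preserve the series

**Lemma 2.** *The substitution $z_x\mapsto q^{-Q(\delta x)}z^{\delta x}$, for $x\in X'$, turns $Z(X',N')$ into $Z(X,N)$.*

*Proof.* Let $d'=x_1+\dots+x_k$ be a content on $X'$, and put $d=\sum_i\delta x_i$. After substitution, the term indexed by $d'$ is
$$q^{-Q(d)}z^d\,\frac{q^{\Delta}}{(q)_{d'}},\qquad
\Delta=\sum_{i<j}\bigl(N(\delta x_i,\delta x_j)-N'(x_i,x_j)\bigr).$$
For the binary move, $\Delta=d'_ud'_v$. For the power move, with $k_j=d'_{c_j}$, we have $\Delta=\sum_{i,j}\min(i,j)k_ik_j-\sum_j jk_j$. So the lemma reduces to the identities
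$$\sum_{r}\frac{q^{(m-r)(n-r)}}{(q)_r(q)_{m-r}(q)_{n-r}}=\frac1{(q)_m(q)_n},\tag{5}$$
$$\sum_{k_1+2k_2+\dots=n}\frac{q^{\sum_{i,j}\min(i,j)k_ik_j-n}}{\prod_j(q)_{k_j}}=\frac1{(q)_n}.\tag{6}$$

Both are classical, and it suffices to check them at $q=1/s$ for prime powers $s$. The number of $m\times n$ matrices of rank $r$ over $\mathbb F_s$ is $s^{mn}(q)_m(q)_n$ times the $r$-th term of (5). Summing over $r$ gives (5).

Identity (6) is Hall's [H]. A nilpotent matrix with $k_j$ Jordan blocks of size $j$ has a centralizer of order $s^{\sum\min(i,j)k_ik_j}\prod_j(q)_{k_j}$ in $GL_n(\mathbb F_s)$ [M, II.1]. This group has order $s^{n^2}(q)_n$, and there are $s^{n^2-n}$ nilpotent matrices [FH]. Summing the orbit sizes gives (6). ∎

### 3.2. Relations between the powers of one element

**Lemma 3.** *Let $\nu\ge1$. Let $u$ be an element of parity $\nu \bmod 2$ in a Lie conformal superalgebra, with $u_{(m)}u=0$ for $m\ge\nu$. Put $c_1=u$ and $c_{j+1}=u_{(j\nu-1)}c_j$. Fix $1\le i\le j$ and put $n=i+j$. Let $W$ be the $\Bbbk[D]$-span of $c_n$ and of the products*
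$$(c_r)_{(m)}c_{n-r}\qquad(1\le r<i,\ m\ge0).$$
*Then $(c_i)_{(m)}c_j\in W$ for all $m\ge\max(0,ij\nu-2i)$.*

*Proof.* It suffices to work in the free algebra on $u$. By (F1) and (F3), this embeds in the vertex superalgebra of the lattice $\mathbb Z\alpha$, where $(\alpha|\alpha)=-\nu$ and $u=e^\alpha$. In rank one the cocycle can be taken trivial. Define
$$E(t,z)=\sum_{s\ge0}E_s(t)z^s=\exp\Bigl(t\sum_{k\ge1}\frac{\alpha_{-k}z^k}{k}\Bigr)e^{n\alpha}.$$
Each $E_s(t)$ is a vector-valued polynomial in $t$ of degree at most $s$. The vertex operator formula reads
$$Y(e^{r\alpha},z)e^{(n-r)\alpha}=z^{-r(n-r)\nu}E(r,z)\qquad(0\le r\le n).$$
This formula holds for every $n$, and so $c_r=e^{r\alpha}$ for all $r$ by induction. Therefore
$$E_s(r)=(c_r)_{(r(n-r)\nu-1-s)}\,c_{n-r}\qquad(0<r<n),\tag{7}$$
and $(c_i)_{(m)}c_j=0$ for $m\ge ij\nu$. We must show that $E_s(i)\in W$ for $0\le s\le2i-1$.

Apply the skew-symmetry identity $Y(x,z)y=(-1)^{p(x)p(y)}e^{zD}Y(y,-z)x$ to $x=e^{(n-r)\alpha}$ and $y=e^{r\alpha}$. The parity sign cancels the sign coming from $(-z)^{-r(n-r)\nu}$. Hence $E(n-r,z)=e^{zD}E(r,-z)$, that is,
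$$E_s(n-r)=\sum_{k=0}^s(-1)^{s-k}\frac{D^k}{k!}E_{s-k}(r).\tag{8}$$

Suppose first that $s\le\min(2i-1,n-2)$, and let $s'\le s$. For $1\le r<i$ we have $r(n-r)\nu-1-s'\ge n-2-s'\ge0$, so $E_{s'}(r)\in W$ by (7). Also $E_{s'}(0)$ is $c_n$ or $0$, so it lies in $W$. Together with (8), this shows that $E_s(t)\in W$ at the $2i$ distinct points
$$t=0,1,\dots,i-1,\qquad t=n-i+1,\dots,n.$$
Since $\deg E_s\le2i-1$, Lagrange interpolation gives $E_s(i)\in W$.

The only remaining case is $i=j$ and $s=2i-1$. Here $s$ is odd, so (8) with $r=i$ expresses $2E_s(i)$ as a $\Bbbk[D]$-combination of the $E_{s'}(i)$ with $s'<s$. These lie in $W$ by the first case. ∎

### 3.3. Spanning sets lift through the moves

Fix $\ell\ge1$. Suppose that $X$ is finite and that each $x\in X$ is assigned a length $|x|\in\{1,\dots,\ell\}$. Extend lengths additively to monomials, and hence to new letters. A **truncated move** is a move followed by deletion of the new letters of length greater than $\ell$. Lemma 2 holds for truncated moves modulo terms of length greater than $\ell$.

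A **realization** of $(X,N)$ is a quotient of $C(X,N)$ in which all monomials of length greater than $\ell$ vanish.

**Proposition 4.** *Let $(X',N')$ be obtained from $(X,N)$ by a truncated move. Suppose that a set $S$ of monomials in $X'$ spans every realization of $(X',N')$ over $\Bbbk[D]$. Then $S$, with the new letters replaced by their monomials, spans every realization of $(X,N)$ over $\Bbbk[D]$.*

*Proof.* Let $R$ be a realization of $(X,N)$, and regard the letters of $X'$ as elements of $R$. Give them positive integer degrees $f$ as follows. For a binary move, put $f=1$ on all letters. For a power move, put
$$f(c_j)=j(\ell+1-j)\qquad (j\ge 1),$$
and put $f=1$ on the other letters.

Let $F_t$ be the $\Bbbk[D]$-span in $R$ of the monomials in $X'$ of total degree at most $t$. Then $F_0=0$, the union of the $F_t$ is $R$, and $(F_s)_{(m)}F_t\subset F_{s+t}$. So $\operatorname{gr}R=\bigoplus_t F_t/F_{t-1}$ is a Lie conformal superalgebra. It is generated by the classes $\bar x\in F_{f(x)}/F_{f(x)-1}$ of the letters $x\in X'$.

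We claim that $\operatorname{gr}R$ is a realization of $(X',N')$. Monomials of length greater than $\ell$ vanish already in $R$. If $N'(x,x')=N(\delta x,\delta x')$, the relations (1) for the pair $x,x'$ also hold already in $R$, by Lemma 1. It remains to treat the exceptional pairs. By skew-symmetry, one order of each pair suffices.

*Binary move.* We have $u_{(m)}v=0$ for $m\ge\nu$. The element $u_{(\nu-1)}v$ is either the letter $y\in F_1$, or is zero because its length exceeds $\ell$. In both cases $\bar u_{(\nu-1)}\bar v=0$ in $F_2/F_1$.

*Power move.* Let $c_i,c_j\in X'$ with $i\le j$, and put $n=i+j$. If $n|u|>\ell$, all products of $c_i$ and $c_j$ vanish. Otherwise $c_1,\dots,c_n\in X'$. With the convention $f(c_0)=0$,
$$f(c_r)+f(c_{n-r})=n(\ell+1-n)+2r(n-r),$$
which is strictly increasing for $0\le r\le i$. Hence the space $W$ of Lemma 3 lies in $F_{f(c_i)+f(c_j)-1}$. By that lemma, $(\bar c_i)_{(m)}\bar c_j=0$ for $m\ge\max(0,N'(c_i,c_j))$.

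This proves the claim, so $S$ spans $\operatorname{gr}R$ over $\Bbbk[D]$. A monomial of degree $t$, evaluated on the $\bar x$, is the class in $F_t/F_{t-1}$ of its value in $R$. Thus $F_t\subset\Bbbk[D]S+F_{t-1}$ for all $t$. By induction, $R=\Bbbk[D]S$. ∎

## 4. Proof of Theorem A

For $B'\subset B$, the algebra $C(B',N)$ is a retract of $C(B,N)$: send the other letters to zero. The Hall trees on $B'$ are exactly the Hall trees on $B$ whose letters lie in $B'$. So we may assume that $B$ is finite.

### 4.1. The Hall trees arise from a sequence of moves

Fix $\ell$, and let $H_\ell$ be the finite set of Hall trees of length at most $\ell$. A **step** is a triple $(u,v,\nu)$ such that
$$u\le v\text{ in }H_\ell,\qquad 1\le\nu\le M(u,v),\qquad \nu\equiv p(u)\ (\mathrm{mod}\ 2)\ \text{ if }u=v.$$
It *produces* the tree $\langle u,v\rangle_\nu$ if $u<v$, and the trees $u^j_\nu$, $j\ge2$, if $u=v$. List the steps as $\mu_1,\dots,\mu_T$, in increasing lexicographic order of $(v,u,-\nu)$.

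Let $X_t$ consist of $B$ and the trees of $H_\ell$ produced by $\mu_1,\dots,\mu_t$. By the definition of the order on trees, $X_t$ is an initial segment of $H_\ell$, and $X_T=H_\ell$.

For $x\le y$ in $X_t$, let $k_t(x,y)$ be the number of steps of the form $(x,y,\cdot)$ among $\mu_1,\dots,\mu_t$. Define a symmetric function $N_t$ on $X_t$ by
$$N_t(x,y)=M(x,y)-k_t(x,y)\quad(x<y),\qquad N_t(x,x)=M(x,x)-2k_t(x,x).$$
Then $(X_0,N_0)=(B,N)$. Once all the steps for a pair have been made, its value is $0$ for distinct trees and $-p(x)$ for a pair $(x,x)$. In particular,
$$N_T(x,y)=0\quad(x\ne y),\qquad N_T(x,x)=-p(x).\tag{9}$$

**Lemma 5.** *If $\mu_{t+1}=(u,v,\nu)$, then $u,v\in X_t$ and $N_t(u,v)=\nu$. Moreover, $(X_{t+1},N_{t+1})$ is obtained from $(X_t,N_t)$ by the truncated move at $u,v$.*

*Proof.* The tree $v$ is a letter, or is produced by a step $(u',v',\nu')$ with $v'<v$. Such a step precedes $\mu_{t+1}$. So $v\in X_t$, and hence $u\in X_t$.

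The earlier steps for the pair $u,v$ are those with larger third entry, so $N_t(u,v)=\nu$. For any other pair $x\le y$ in $X_t$, all its steps have been made if $(y,x)<(v,u)$ lexicographically, and none has been made if $(y,x)>(v,u)$.

The new letters of the truncated move correspond to the trees of $X_{t+1}\setminus X_t$. On old pairs, $N_{t+1}$ is the function prescribed by the move. None of the steps $\mu_1,\dots,\mu_{t+1}$ has a new tree $y$ as an entry, so $N_{t+1}(x,y)=M(x,y)$ for such $y$. We compare this with the value prescribed by the move.

Suppose that $u<v$ and $y=\langle u,v\rangle_\nu$. For $x\in X_t$ we have:

| | $x<u$ | $x=u$ | $u<x<v$ | $x=v$ | $x>v$ |
|---|---|---|---|---|---|
| $N_t(x,u)$ | $0$ | $-p(u)$ | $0$ | $\nu$ | $M(x,u)$ |
| $N_t(x,v)$ | $0$ | $\nu$ | $M(x,v)$ | $M(v,v)$ | $M(x,v)$ |

The move assigns the column sum to the pair $x,y$. It assigns $-p(u)+2\nu+M(v,v)$ to the pair $y,y$. These are the values in (2).

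Suppose that $u=v$ and $y=u^j_\nu$. For $x\in X_t$, we have $N_t(x,u)=0$ if $x<u$ and $N_t(x,u)=M(x,u)$ if $x>u$. For these $x$, the move assigns $jN_t(x,u)$ to the pair $x,y$. It assigns $i(j\nu-2)$ to the pair $c_i,c_j$ for $1\le i\le j$. These are the values in (3). ∎

### 4.2. Spanning

By (9), all products vanish in every realization of $(H_\ell,N_T)$. Such a realization is therefore spanned over $\Bbbk[D]$ by its generators $H_\ell$.

Apply Proposition 4 to the moves $\mu_T,\dots,\mu_1$ in turn. We find that the monomials $H_\ell$ span every realization of $(B,N)$. In particular, they span the quotient of $C$ by its components of length greater than $\ell$. Since $C$ is graded by length and $\ell$ is arbitrary, $H$ spans $C$ over $\Bbbk[D]$.

### 4.3. Linear independence

By Lemmas 2 and 5, the substitution $z_h=q^{-\sigma(h)}z^{d(h)}$ turns $Z(H_\ell,N_T)$ into $Z(B,N)$, modulo terms of length greater than $\ell$. By (9), $Z(H_\ell,N_T)$ is a product of one-letter series. For even and odd letters respectively, Euler's identities evaluate these as
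$$\sum_n\frac{z^n}{(q)_n}=\prod_{k\ge0}\frac1{1-q^kz},\qquad
\sum_n\frac{q^{\binom n2}z^n}{(q)_n}=\prod_{k\ge0}(1+q^kz).$$
Letting $\ell\to\infty$, we obtain
$$Z(B,N)=\prod_{k\ge0}\ \frac{\prod_{h\in H\text{ odd}}\bigl(1+q^{k-\sigma(h)}z^{d(h)}\bigr)}{\prod_{h\in H\text{ even}}\bigl(1-q^{k-\sigma(h)}z^{d(h)}\bigr)}.\tag{10}$$

Let $P$ be the free $\Bbbk[D]$-module on $H$, graded by content and weight. By §4.2 the map $P\to C$ is onto. Hence so is the map $\operatorname{Sym}P\to\operatorname{Sym}C$ of supersymmetric algebras.

The Hilbert series of $\operatorname{Sym}P$ is the right side of (10). By (F1) and the PBW theorem, $\operatorname{Sym}C$ has the same Hilbert series as $V$. By (F2), this is the left side of (10). All components are finite-dimensional, so $\operatorname{Sym}P\to\operatorname{Sym}C$ is bijective. Therefore $P\to C$ is an isomorphism.

Finally, $L$ is the quotient of $\bigoplus_{n\in\mathbb Z}C(n)$ by the relations $(Dc)(n)=-n\,c(n-1)$. As $C$ is free on $H$, the $h(n)$ form a basis of $L$. Those with $n\ge0$ span $L_+$, and those with $n<0$ span $L_-$. The statement about $V\cong U(L_-)$ follows from the PBW theorem. ∎

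## 5. Proof of Theorem B

As in [R1], put $a(m)<b(n)$ if $m<n$, or if $m=n$ and $a<b$. Compare words of equal length at the rightmost position where they differ.

For a word $w=a_1(m_1)\cdots a_k(m_k)$ and $i\le j$, put $S_{ij}=\sum_{l=i+1}^jN(a_i,a_l)$. Condition (4) for the pair $i<j$ says that
$$a_i(m_i-S_{ij})\le a_j(m_j).\tag{11}$$

### 5.1. Spanning

**Lemma 6.** *A word $w$ that is not normal equals, in $U(L)$, a linear combination of larger words. These have the same content and index sum as $w$, and all their indices are at least $\min_i m_i$.*

*Proof.* Choose $i<j$ violating (11) with $j-i$ minimal, and put $a=a_i$.

No $l$ with $i<l<j$ has $a_l=a$. Otherwise $S_{ij}=S_{il}+S_{lj}$, and (11) for $(i,l)$ and $(l,j)$ would imply (11) for $(i,j)$.

Put $N_l=N^+(a,a_l)$ for $i<l\le j$. Then $\sum_lN_l=S_{ij}$, except when $a_j=a$ and $N(a,a)=-1$. In this exceptional case $N_j=0$ and $\sum_lN_l=S_{ij}+1$.

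By (F1), the product $\prod_l(z-z_l)^{N_l}$ annihilates the supercommutator of $a(z)$ with $a_{i+1}(z_{i+1})\cdots a_j(z_j)$. Taking a coefficient gives
$$\sum_{s}(-1)^{|s|}\prod_l\binom{N_l}{s_l}\Bigl(a(m_i-|s|)\,W_s-\varepsilon\,W_s\,a(m_i-|s|)\Bigr)=0.\tag{12}$$
Here $0\le s_l\le N_l$, $|s|=\sum_ls_l$, $\varepsilon=\pm1$, and
$$W_s=a_{i+1}(m_{i+1}+s_{i+1})\cdots a_j(m_j+s_j).$$

The term $a(m_i)W_0$ is the subword of $w$ in positions $i,\dots,j$. We use (12) to replace it by the other terms.

- A term $a(m_i-|s|)W_s$ with $s\ne0$ is larger, as we see at the last position $l$ with $s_l>0$.
- Outside the exceptional case, $a(m_i-|s|)\ge a(m_i-S_{ij})>a_j(m_j)$. So every term $W_s\,a(m_i-|s|)$ is larger.
- In the exceptional case, $m_i-|s|\ge m_i-S_{ij}-1\ge m_j$. So $W_s\,a(m_i-|s|)$ is larger unless it ends in $a(m_j)^2$. This square is zero, because $a$ is odd and $N^+(a,a)=0$.

In all cases $m_i-|s|\ge m_j$, and the other indices do not decrease. ∎

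There are finitely many words with a given content, a given index sum and a given lower bound on the indices. So repeated use of Lemma 6 terminates, and it preserves nonnegativity of the indices. Hence the sets in (a) and (b) span. Words with $m_k\ge0$ annihilate $\mathbf 1$, so the set in (c) also spans.

### 5.2. Linear independence

To a normal word $w$ of content $d$ with $m_k<0$, attach the multiset of pairs $(a_i,n_i)$, where
$$n_i=S_{ik}-1-m_i.$$
By (11), $m_i-S_{ik}\le m_k<0$, so all $n_i\ge0$. The weight of $w\mathbf 1$ is $\sum_i(-m_i-1)=\sum_in_i-Q(d)$.

This multiset determines $w$. Indeed, for $i\le j$,
$$m_i-S_{ij}=\sum_{l>j}N(a_i,a_l)-1-n_i.$$
Suppose that the positions after $j$ are known, and remove their pairs from the multiset. By (11), $a_j(m_j)$ is the largest of the symbols
$$a\Bigl(\sum_{l>j}N(a,a_l)-1-n\Bigr),$$
where $(a,n)$ runs over the remaining pairs. This recovers $w$ from right to left.

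Multisets of pairs $(a,n)$ with $n\ge0$ and content $d$, counted by $\sum n$, have generating function $1/(q)_d$. By (F2), the number of words in (c) of a given content and weight is therefore at most the dimension of that component of $V$. Since they span, they form a basis. This proves (c).

By (F1), the shift $a(m)\mapsto a(m-1)$ defines an automorphism of $U(L)$. It preserves normality. A sufficiently high power of it sends any finite set of normal words to words of the kind in (c). These are linearly independent, because their images in $V$ are. This proves (a). Since $U(L_+)\subset U(L)$, it also proves (b). ∎

## 6. Counting formulas

We write $\operatorname{Exp}$ for the plethystic exponential, so that $\operatorname{Exp}\bigl(\sum c_{e,d}\,q^ex^d\bigr)=\prod(1-q^ex^d)^{-c_{e,d}}$.

### 6.1. Donaldson–Thomas invariants

Consider a symmetric quiver with finite vertex set $B$ and $m_{ab}$ arrows from $a$ to $b$. Its Euler form is $\chi(a,b)=\delta_{ab}-m_{ab}$. In the normalization of [DM], its refined DT invariants $\Omega_d(q)$ are defined by
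$$\sum_d\frac{(-q^{1/2})^{\chi(d,d)}x^d}{(q)_d}
=\operatorname{Exp}\Bigl(\frac1{1-q}\sum_{d\ne0}(-1)^{\chi(d,d)}\Omega_d(q^{-1})x^d\Bigr).\tag{13}$$

**Corollary C.** *For every symmetric quiver and every $d\ne0$,*
$$\Omega_d(q)=q^{\frac12\sum_a d_a(m_{aa}-1)}\sum_{h\in H,\ d(h)=d}q^{\sigma(h)},$$
*where $H$ is the set of Hall trees of the datum $(B,-\chi)$.*

*Proof.* Substitute $z_a=(-q^{1/2})^{\chi(a,a)}x_a$ in (10). The left side becomes the left side of (13). A Hall tree $h$ of content $d$ has parity $\chi(d,d)$ modulo $2$. Its factors on the right side of (10) therefore multiply to
$$\operatorname{Exp}\Bigl(\frac{(-1)^{\chi(d,d)}\,q^{-\sigma(h)+\frac12\sum_ad_a\chi(a,a)}\,x^d}{1-q}\Bigr).$$
Comparing with (13) gives the formula. ∎

Identity (10) uses only Lemmas 2 and 5 and Euler's identities. So Corollary C also gives an elementary proof of the positivity of the $\Omega_d$, independent of vertex algebras and of cohomological Hall algebras.

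### 6.2. Kac polynomials

Consider a quiver with finite vertex set $I$ and $g_i\ge1$ loops at each vertex $i$. For $i\ne j$, let $e_{ij}$ be the total number of arrows between $i$ and $j$, and put $e_{ii}=2g_i$. The Kac polynomial $A_d(q)$ counts isomorphism classes of absolutely indecomposable representations of dimension $d$ over $\mathbb F_q$.

Mozgovoy [Mo] deduced positivity of these polynomials from positivity of DT invariants, using Hua's formula. Combined with (10), his reduction gives a counting formula. Define a datum by
$$B=I\times\mathbb Z_{\ge1},\qquad N\bigl((i,k),(j,l)\bigr)=(e_{ij}-2\delta_{ij})\min(k,l).$$
Give the letter $(i,k)$ dimension $k$ at the vertex $i$, and extend dimension additively to contents and to trees.

**Corollary D.** *With $H$ the set of Hall trees of this datum,*
$$A_d(q)=q^{1+\sum_id_i(g_i-1)}\sum_{h\in H,\ \dim h=d}q^{\sigma(h)}.$$

*Proof.* Hua's formula [Hu], written in terms of multiplicities of parts of partitions, states that
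$$\sum_{m}\frac{q^{N(m,m)/2}\,x^{\dim m}}{(q^{-1})_m}=\operatorname{Exp}\Bigl(\frac{\sum_{d\ne0}A_d(q)x^d}{q-1}\Bigr).$$
Here $m$ runs over the contents on $B$, and we expand in powers of $q^{-1}$. Only finitely many letters contribute to each dimension.

The left side is $Z(B,N)$ with $q$ replaced by $q^{-1}$ and with $z_{(i,k)}=q^{k(g_i-1)}x_i^k$. All letters are even. By (10), the left side therefore equals
$$\operatorname{Exp}\Bigl(\frac1{1-q^{-1}}\sum_{d}\ \sum_{\dim h=d}q^{\sigma(h)+\sum_id_i(g_i-1)}x^d\Bigr).$$
Comparing the two expressions gives the formula. ∎

For example, take one vertex with two loops and $d=3$. Let $a<b<c$ be the letters of dimensions $1,2,3$. The Hall trees of dimension $3$ are
$$c,\quad\langle a,b\rangle_1,\quad\langle a,b\rangle_2,\quad\langle a,a^2_2\rangle_1,\quad\langle a,a^2_2\rangle_2,\quad a^3_2,$$
with $\sigma=0,1,2,3,4,6$. This gives the known polynomial $A_3(q)=q^4+q^5+q^6+q^7+q^8+q^{10}$.
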